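# Discrete-time local martingales are martingales after a small change of measure: a proof by pairing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prokaj and Ruf proved that every $d$-dimensional discrete-time local martingale becomes a martingale, with all moments finite, under an equivalent probability measure with density at most $1+\varepsilon$. We give a short proof that uses only basic properties of conditional expectation. Its one lemma is an explicit rule for pairing positive and negative conditional means, and it is the same in every dimension. The proof also gives boundedness in place of integrability.

## 1. The result and its history

Let $(\Omega,\mathcal F,(\mathcal F_t)_{t\in\mathbb N_0},P)$ be a filtered probability space and put $\mathcal F_\infty=\sigma(\bigcup_t\mathcal F_t)$. Let $S$ be an $\mathbb R^d$-valued local martingale. That is, $S$ is adapted, and there are stopping times $\tau_k\to\infty$ such that each $S^{\tau_k}\mathbf 1_{\{\tau_k>0\}}$ is a martingale. We assume neither that $\mathcal F_0$ is trivial nor that $S_0$ is integrable. Relations between random variables hold almost surely, and "bounded" means bounded by a deterministic constant.

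**Theorem 1.** *Let $\varepsilon>0$, and let $(Y_t)_{t\in\mathbb N_0}$ be any adapted process with values in $[0,\infty)$. There is a uniformly integrable martingale $Z$, with limit $Z_\infty$, such that*

1. *$E[Z_\infty]=1$ and $0<Z_t\le 1+\varepsilon$ for all $t\in\mathbb N_0\cup\{\infty\}$;*
2. *$ZS$ is a martingale;*
3. *$Z_tY_t$ is bounded for each $t\in\mathbb N_0$.*

The choice $Y_t=e^{|S_t|}$ gives $E[Z_t|S_t|^p]<\infty$ for all $t$ and $p$. So Theorem 1 contains the main theorem of Prokaj and Ruf [8] in full.

**Previous proofs.** The existence of an equivalent martingale measure for $S$ follows from the fundamental theorems of asset pricing of Dalang, Morton and Willinger [1] (finite horizon) and Schachermayer [10] (infinite horizon). Related density results are due to Kabanov and Stricker [4]. Three direct proofs are known to me.

- Kabanov [3] uses functional analysis, including the Krein–Šmulian theorem.
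- Prokaj and Rásonyi [7] replace the functional analysis by measurable selection arguments.
- Prokaj and Ruf [8] simplify the selection arguments and obtain the bound $1+\varepsilon$.

The last is the simplest earlier proof that I know. Its one-period step is explicit for $d=1$. For general $d$ it adapts Rogers' method [9] and minimises random convex functions. This requires a measurable projection onto the predictable range, continuous and differentiable versions of conditional expectations depending on a parameter, a measurable choice of minimisers, and a proof that the minimisers converge. Two further lemmas normalise the one-period densities and combine them over a finite horizon.

**What is new.** The main contribution is the proof. The single lemma of Section 2.2 replaces all the steps just listed. It uses no separation theorem, optimisation, compactness, measurable selection or predictable range.

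There are two by-products. Conclusion 3 gives boundedness where [8] states integrability. Theorem 2 shows that $P$ is a countable mixture of measures under which $S$ is a martingale bounded at each time.

**What is borrowed.** The pairing formula comes from the classical decomposition of a centred law on $\mathbb R$ into centred two-point laws, familiar from Skorokhod embedding; see [5, Chapter 14] and [6]. Gonchar [2] uses that decomposition to describe the equivalent measures that centre a scalar random variable. The outer scheme, which goes backwards in time for each horizon and then takes an infinite product over horizons, is that of [7, 8].

The new step is to pair the *pieces of a density* rather than the values of a random variable. Reweighting a single density to satisfy one martingale equation usually destroys the others. Pairing pieces preserves the equations already obtained, so the scalar equations can be solved one at a time.

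## 2. Proof of Theorem 1

### 2.1 Fair weights

We first rescale the increments $\Delta S_t=S_t-S_{t-1}$ to make them integrable. Fix $t\ge1$. Each $D_k=\mathbf 1_{\{\tau_k\ge t\}}\Delta S_t$ is the increment of a martingale at time $t$. Put

$$
h_t=\sum_{k\ge1}\frac{2^{-k}\,\mathbf 1_{\{\tau_k\ge t\}}}{1+E|D_k|},\qquad X_t=h_t\,\Delta S_t .
$$

Then $h_t$ is $\mathcal F_{t-1}$-measurable, $0<h_t\le1$, $X_t$ is integrable, and $E[X_t\mid\mathcal F_{t-1}]=0$.

A *weight* is an $\mathcal F_\infty$-measurable random variable with values in $[0,1]$. Call a weight $\beta$ *fair* if it satisfies the scalar equations

$$
E[\beta X_t^i\mid\mathcal F_{t-1}]=0 \tag{$\mathrm E_{t,i}$}
$$

for all $t\ge1$ and $1\le i\le d$. The constant $1$ is fair. The equations are linear in $\beta$, and by dominated convergence an almost sure limit of fair weights is fair.

If $\beta$ is fair and $\beta\Delta S_t$ is integrable, we may take $h_t$ out of the conditional expectation and divide by it. This gives

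$$
E[\beta\,\Delta S_t\mid\mathcal F_{t-1}]=0. \tag{1}
$$

### 2.2 The splitting lemma

**Lemma.** *Let $\rho$ be a fair weight, let $n\in\mathbb N_0$, and let $Y$ be an $\mathcal F_n$-measurable random variable with values in $[0,\infty)$. Then $\rho=\sum_{k\ge1}\beta_k$ for some fair weights $\beta_k$ such that $Y$ is bounded on each set $\{\beta_k>0\}$.*

*Proof.* Start with $\beta_k=\rho\,\mathbf 1_{\{k-1\le Y<k\}}$. These weights sum to $\rho$, and $Y$ is bounded on each $\{\beta_k>0\}$. They satisfy $(\mathrm E_{t,i})$ for $t>n$, because the indicators are then $\mathcal F_{t-1}$-measurable.

There remain the $nd$ equations with $t\le n$. We enforce them one at a time, in order of nonincreasing $t$, replacing the family $(\beta_k)$ at each step.

Let $(\mathrm E_{t,i})$ be the next equation, and put $m_k=E[\beta_kX_t^i\mid\mathcal F_{t-1}]$. Since $\sum_k\beta_k=\rho$ is fair,

$$
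\sum_k|m_k|\le E\big[|X^i_t|\,\big|\,\mathcal F_{t-1}\big]<\infty
\qquad\text{and}\qquad \sum_k m_k=0 .
$$

Hence $\sum_km_k^+$ and $\sum_km_k^-$ have a common finite value $m$. Define $\mathcal F_{t-1}$-measurable coefficients in $[0,1]$ by

$$
a_{jk}=\begin{cases}
|m_k|/m&\text{if } m_jm_k<0,\\
1&\text{if } j=k\text{ and } m_j=0,\\
0&\text{otherwise.}
\end{cases}
$$

They satisfy

$$
\sum_k a_{jk}=1\qquad\text{and}\qquad a_{jk}m_j+a_{kj}m_k=0. \tag{2}
$$

The first identity is clear where $m_j=0$. Elsewhere it holds because the $m_k$ of sign opposite to $m_j$ have total absolute value $m>0$. In the second identity, the two terms cancel where $m_jm_k<0$, and both vanish elsewhere.

Replace $(\beta_k)$ by the countable family

$$
\gamma_{jk}=\tfrac12\,(a_{jk}\beta_j+a_{kj}\beta_k),\qquad j,k\ge1 .
$$

It has the following properties.

- It sums to $\rho$, by the first identity in (2).
- Each $\gamma_{jk}$ satisfies $(\mathrm E_{t,i})$, by the second identity in (2).
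- Each $\gamma_{jk}$ satisfies every equation $(\mathrm E_{s,l})$ obtained earlier, including those with $s>n$. Indeed $s\ge t$, so $a_{jk}$ and $a_{kj}$ can be taken out of $E[\,\cdot\mid\mathcal F_{s-1}]$.
- $Y$ is bounded on $\{\gamma_{jk}>0\}$, since this set lies in $\{\beta_j>0\}\cup\{\beta_k>0\}$.

Relabel the new family by $\mathbb N$ and continue. After $nd$ steps all its members are fair. ∎

### 2.3 Construction of the density

Replacing $Y_t$ by $Y_t+|S_t|$, we may assume $Y_t\ge|S_t|$. Put $\delta=\varepsilon/(1+\varepsilon)$. We construct strictly positive fair weights $1=\rho_{-1}\ge\rho_0\ge\rho_1\ge\cdots$ such that, for each $n\ge0$,

$$
\rho_nY_n\text{ is bounded}\qquad\text{and}\qquad E[u_n]\le\delta\,2^{-n-1},\quad\text{where } u_n=1-\frac{\rho_n}{\rho_{n-1}}. \tag{3}
$$

Given $\rho_{n-1}$, the lemma provides fair weights $\beta_k$ with sum $\rho_{n-1}$, and constants $M_k>0$ with $Y_n\le M_k$ on $\{\beta_k>0\}$. For $N\in\mathbb N$ consider

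$$
\rho^{(N)}=\sum_k\min\Big(1,\frac N{M_k}\Big)\,\beta_k .
$$

This is a strictly positive fair weight, and $\rho^{(N)}Y_n\le N\sum_k\beta_k\le N$. Moreover $\rho^{(N)}\uparrow\rho_{n-1}$ as $N\to\infty$. By dominated convergence, $\rho_n=\rho^{(N)}$ satisfies (3) when $N$ is large enough.

The limit $\rho=\lim_n\rho_n=\prod_{n\ge0}(1-u_n)$ is a fair weight. Each $\rho Y_t$ is bounded, because $\rho\le\rho_t$. We have $0\le u_n<1$ and $E[\sum_nu_n]\le\delta$. Thus $\sum_nu_n<\infty$, and so $\rho>0$. Also $\rho\ge1-\sum_nu_n$, and so

$$
E[\rho]\ge1-\delta=\frac1{1+\varepsilon}.
$$

Set $Z_\infty=\rho/E[\rho]$ and $Z_t=E[Z_\infty\mid\mathcal F_t]$. This bounded martingale converges to $Z_\infty$, since $\rho$ is $\mathcal F_\infty$-measurable. Conclusion 1 follows from $0<\rho\le 1$ and the bound on $E[\rho]$. Conclusion 3 holds because $Z_tY_t=E[Z_\infty Y_t\mid\mathcal F_t]$. Finally, each $Z_\infty S_t$ is bounded, so (1) gives

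$$
E[Z_tS_t\mid\mathcal F_{t-1}]=E[Z_\infty S_t\mid\mathcal F_{t-1}]=E[Z_\infty S_{t-1}\mid\mathcal F_{t-1}]=Z_{t-1}S_{t-1}.
$$

This is conclusion 2, and Theorem 1 is proved. ∎

## 3. Two complements

This section is not needed for Theorem 1. First, the lemma also gives a decomposition of $P$ itself.

**Theorem 2.** *For every $\delta\in(0,1)$ one can write $P=\sum_j\lambda_jP_j$ as a finite or countable convex combination of probability measures, with $\lambda_1\ge1-\delta$, such that under each $P_j$ the process $S$ is a martingale and each $S_t$ is bounded.*

*Proof.* Let $\rho$ be a fair weight and let $\eta>0$. Put $\rho_{-1}=\rho$. For $n\ge0$, split $\rho_{n-1}$ by the lemma with $Y=|S_n|$. Let $\rho_n$ be a finite partial sum of the pieces with $E[\rho_{n-1}-\rho_n]\le\eta2^{-n-1}$. Then $\sigma=\lim_n\rho_n$ is a fair weight with $\sigma\le\rho$ and $E[\rho-\sigma]\le\eta$, and each $S_t$ is bounded on $\{\sigma>0\}$.

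For $j=1,2,\dots$, let $\sigma_j$ be the result of this construction for the fair weight $1-\sigma_1-\dots-\sigma_{j-1}$ and $\eta=\delta/j$. Then $\sum_j\sigma_j=1$ and $E[\sigma_1]\ge1-\delta$. Put $\lambda_j=E[\sigma_j]$ and $dP_j=(\sigma_j/\lambda_j)\,dP$, omitting the indices with $\lambda_j=0$. Each $S_t$ is bounded under $P_j$, and (1) with $\beta=\sigma_j$ shows that $S$ is a $P_j$-martingale. ∎

Second, the proof uses $d<\infty$ to ensure that the procedure in the lemma stops. This assumption cannot be dropped. Let $P[K=k]=2^{-k}$ for $k\ge1$, and let $\theta$ be an independent symmetric sign. Let $\mathcal F_0$ be trivial, and reveal $K$ at time $1$ and $\theta$ at time $2$. The countably many processes

$$
S_t^0=\theta\,2^K\mathbf 1_{\{t\ge2\}},\qquad S^i_t=\big(\mathbf 1_{\{K=i\}}-2^{-i}\big)\mathbf 1_{\{t\ge1\}}\quad(i\ge1)
$$

are local martingales. Any probability measure that makes all $S^i$ with $i\ge1$ martingales preserves the law of $K$. Under such a measure $S^0_2$ is not integrable.
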